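\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\vol{{\rm vol}}
\def\Sym{{\rm Sym}}
\def\Ann{{\rm Ann}}
\def\d{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\G{\Gamma}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Kc{\mathcal{K}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Sc{\mathcal{S}}

\title[Classification of Khovanskii--Pukhlikov rings]
{Classification of Khovanskii--Pukhlikov rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
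The Khovanskii--Pukhlikov ring of a lattice polytope is a convex geometric model for the Chow rings of smooth toric varieties and of some varieties from representation theory.
We determine all rings that arise from lattice polytopes of dimension at least three.
They are exactly the torsion-free Poincar\'e duality rings generated in degree one that satisfy the Hodge index theorem.
In particular, for every projective variety of dimension at least three there is a polytope whose full lattice of analogous virtual polytopes is the N\'eron--Severi lattice, whose mixed volumes are proportional to the intersection numbers, and whose faces represent finitely many given subvarieties with nonnegative coefficients.
For all surfaces and all projective bundles over surfaces, we also construct Newton--Okounkov polytopes that are Minkowski additive on an open cone of ample classes.
\end{abstract}

\maketitle

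\section{Introduction}
Let $X$ be a projective variety of dimension $n$, and $N^1(X)$ the lattice of Cartier divisors on $X$ modulo numerical equivalence.
The {\em degree polynomial} $f_X(D)=D^n$ defines the ring $\Sym(N^1(X))/\Ann(f_X)$.
When $X$ is smooth and its numerical Chow ring is generated by divisors, this is the numerical Chow ring.
For the toric variety of a polytope $P$, the degree polynomial is proportional to the volume polynomial on the lattice $L_P$ of virtual polytopes analogous to $P$.
Thus every lattice polytope has a ring $R_P$ defined in terms of volumes alone.
This is the {\em Khovanskii--Pukhlikov ring} \cite{KhP}.

A long line of work looks for such descriptions beyond toric geometry.
Kaveh treated flag varieties and certain spherical varieties \cite{Ka}, see also \cite{KK20}.
Kiritchenko, Smirnov and Timorin represented Schubert cycles by sums of faces of the Gelfand--Zetlin polytope \cite{KST}.
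Kiritchenko introduced push-pull polytopes, which model Chow rings of projective line fibrations when a certain differential equation holds, and applied them to Bott--Samelson varieties \cite{K20}.
Polytopes of an individual line bundle are not enough for this purpose: they have to depend on the line bundle additively.
Newton--Okounkov bodies exist for all varieties \cite{KK12,LM}, but are in general only superadditive.
Additivity is known in special cases \cite{AB,Ka,K18}, and for arbitrary varieties on two-dimensional subcones of the ample cone \cite{W}.
This leaves two questions.
Which rings are Khovanskii--Pukhlikov rings?
When can the polytopes be taken to be Newton--Okounkov bodies?

We answer the first question completely for $n\ge3$, over the integers.
The only restriction on the volume polynomial of a lattice polytope, up to a scalar, is the Hodge index theorem (Section \ref{s.main}, Theorem \ref{t.main} and Corollary \ref{c.rings}).
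Here the volume polynomial is considered on the {\em whole} lattice $L_P$, so the construction must exclude all unwanted deformations of $P$.
Equivalently, we find all intersection forms on Picard lattices of projective toric varieties of dimension at least three, up to a scalar.
The polytopes are obtained from a simplex by creasing one facet along three families of parallel hyperplanes (Section \ref{s.def}).
The angles of the creases control the volume polynomial, and their incidences control the lattice $L_P$.
As a result, the intersection theory of divisors on any projective variety of dimension at least three has an exact polytopal model (Section \ref{ss.Chow}).

The closest earlier result on the first question is due to Ayzenberg and Masuda \cite{AM}.
They realize every Poincar\'e duality algebra generated in degree one by a multi-fan, where convexity is not required.
For convex bodies, Shephard \cite{Sh} found all volume polynomials in two variables, and Heine \cite{He} all quadratic ones in three variables; see \cite{Hu,HS} for this circle of problems.
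Wilms \cite{W} realized intersection numbers as mixed volumes of virtual convex bodies on two-dimensional subspaces of $N^1(X)_\Q$.

On the second question our result is partial.
We construct Newton--Okounkov polytopes that are additive on an open cone of ample classes for all surfaces, and for all projective bundles over surfaces (Section \ref{ss.NO}, Theorem \ref{t.NO}).
For bundles of rank two they are Cayley sums of two polygons, as in \cite{K20}.
For other varieties, we do not claim that the polytopes of Theorem \ref{t.main} are Newton--Okounkov bodies.

\section{Reminder on volume polynomials and the Hodge index theorem}\label{s.reminder}
Fix a lattice $\Lambda\subset\R^n$, and let $P$ be an $n$-dimensional polytope with vertices in $\Lambda$.
A polytope is {\em analogous} to $P$ if it has the normal fan of $P$.
Faces of analogous polytopes correspond to each other; corresponding faces are parallel and have the same incidences.

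Polytopes analogous to $P$, taken up to translations, form an open cone in a real vector space $V_P$, with Minkowski sum as addition.
The lattice polytopes among them generate a lattice $L_P\subset V_P$, which is the Picard group of the toric variety of $P$.
The difference of two given vertices is a linear function on $V_P$.
An element of $V_P$ lies in $L_P$ if and only if all its vertex differences lie in $\Lambda$, as one sees by adding a large multiple of $P$.

The volume normalized by $\Lambda$ extends to a form $\vol_P$ of degree $n$ on $V_P$.
In the same way, every $k$-dimensional face $F$ gives a form $\vol_F$ of degree $k$.
For a form $f$ on a lattice $L$, let $\Sym(L)$ act on $f$ by differentiation, and put
$$R(L,f)=\Sym(L)/\Ann(f).$$
This ring depends only on the line spanned by $f$.
The Khovanskii--Pukhlikov ring is $R_P=R(L_P,\vol_P)$.
Translations annihilate the volume, so this agrees with the definition in \cite{K20}.

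\begin{defin}
Let $f$ be a form of degree $n\ge2$ on a lattice $L$ of rank $r$.
A point $a\in L_\R$ is a {\em Lorentzian point} of $f$ if $f(a)>0$ and the Hessian of $f$ at $a$ has signature $(1,r-1)$.
\end{defin}

Lorentzian points form an open cone.
By the Hodge index theorem, every ample class on an irreducible projective variety $X$ of dimension at least two is a Lorentzian point of $f_X$ on $N^1(X)$.
This includes singular varieties; see \cite[Theorem 9.6.3]{Kl} for nondegeneracy of the Hessian.
In particular, $P$ is a Lorentzian point of $\vol_P$.

\begin{remark}\label{r.chambers}
We will use the chamber decomposition for parametric polytopes (cf.\ \cite{BS}).
Suppose that a polytope $P(x)$ is given by finitely many inequalities whose left hand sides are fixed rational linear functions, and whose right hand sides are rational linear functions of $x\in L_\R$.
Then the set of $x$ with $P(x)\ne\varnothing$ is a finite union of closed rational polyhedral cones, on each of which $P(x+x')=P(x)+P(x')$.
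In the interior of such a cone, the polytopes are analogous and their vertices are rational linear functions of $x$.
Call $x_*\in L_\R$ {\em generic} if no nonzero rational linear function vanishes at $x_*$.
A generic point does not lie on the boundary of any of these cones.
\end{remark}

\section{Definition of creased simplices}\label{s.def}
Let $n\ge3$ and $d=n-1$.
We write points of $\R^n=\R^d\times\R$ as $(z,h)$, and denote the standard basis of $\R^d$ by $e_1,\ldots,e_d$.
Put
$$\Sigma(u)=\{z\in\R^d\ |\ z_1,\ldots,z_d\ge0,\ z_1+\ldots+z_d\le u\},$$
$$s_1=z_1,\qquad s_2=z_1+z_2,\qquad s_3=s_1+s_2=2z_1+z_2.$$
Write $t_+=\max(t,0)$.
For $0\le\l\le u$ and $i=1,2,3$, define
$$g_i(u,\l)=\int_{\Sigma(u)}(\l-s_i(z))_+\,dz.$$

\begin{lemma}\label{l.g}
We have $g_i=\sum_{k=2}^n\gamma_{ik}u^{n-k}\l^k$ with $\gamma_{ik}\in\Q$.
Moreover, $\gamma_{12}>0$, and $\gamma_{1k}\gamma_{2k}<0$ for $3\le k\le n$.
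Finally, $g_1(u,u)=(n-1)u^n/n!$.
\end{lemma}
\begin{proof}
Slicing by the level sets of $s_1$ and $s_2$ gives
$$g_1=\int_0^\l(\l-s)\frac{(u-s)^{n-2}}{(n-2)!}\,ds,\qquad
g_2=\int_0^\l(\l-s)\frac{s(u-s)^{n-3}}{(n-3)!}\,ds.$$
So $\gamma_{1k}$ has the sign $(-1)^k$ for $k\ge2$, and $\gamma_{2k}$ has the sign $(-1)^{k+1}$ for $k\ge3$.
The value of $g_1(u,u)$ also follows.
The function $g_3$ is the integral of the polynomial $(\l-s_3)(u-s_2)^{n-3}/(n-3)!$ over the plane triangle $\{z_1,z_2\ge0,\ s_3\le\l\}$, so it has the required form as well.
\end{proof}

We now let $u$ and $\l$ be linear functions on a lattice $L$ of rank $r\ge2$.
Fix a basis $a_1,\ldots,a_r$ of $L$ with dual basis $x_1,\ldots,x_r$ of $L^*$.
Let $\sigma$ be the open cone $\{x_1,\ldots,x_r>0\}$.
Fix $u\in L^*$ with $u(a_k)>0$ for all $k$, and put
$$B=\{\l\in L^*\ |\ 0\le\l(a_k)\le u(a_k)\mbox{ for all }k\}\setminus\{0,u\},$$
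$$I=(\{1,2,3\}\times B)\cup\{(3,u)\}.$$
The finite set $B$ contains $x_1,\ldots,x_r$, and $0<\l<u$ on $\sigma$ for all $\l\in B$.
Choose positive rational {\em weights} $M$ and $c_{i\l}$, where $(i,\l)\in I$, such that
\begin{equation}\label{e.height}
\sum_{(i,\l)\in I}c_{i\l}\l(a_k)<Mu(a_k),\qquad k=1,\ldots,r.
\end{equation}

\begin{defin}
For $x\in\sigma$, the {\em creased simplex} is the polytope
$$P(x)=\{(z,h)\ |\ z\in\Sigma(u(x)),\ \varphi_x(z)\le h\le M(u(x)-z_1)\},$$
where
$$\varphi_x(z)=\sum_{(i,\l)\in I}c_{i\l}\,(\l(x)-s_i(z))_+.$$
\end{defin}

The function $\varphi_x$ is the maximum of the sums of $c_{i\l}(\l(x)-s_i)$ over all subsets of $I$.
Hence, $P(x)$ is convex and Remark \ref{r.chambers} applies to it.
On $\Sigma(u)$ we have
$$(\l-s_i)_+\le(\l-z_1)_+\le\frac{\l}{u}(u-z_1).$$
By \eqref{e.height}, the lower bound for $h$ is therefore strictly less than the upper bound, except at $z=u(x)e_1$, where both vanish.
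So the Euclidean volume of $P(x)$ is the value at $x$ of the form
\begin{equation}\label{e.volume}
Mg_1(u,u)-\sum_{(i,\l)\in I}c_{i\l}\,g_i(u,\l).
\end{equation}

The faces of $P(x)$ are easy to list.
The hyperplanes $H_{i\l}=\{s_i=\l(x)\}$, $(i,\l)\in I$, cut $\Sigma(u(x))$ into a polyhedral complex $\Sc(x)$.
Its maximal cells are the domains of linearity of $\varphi_x$.
The graph of $\varphi_x$ over a face of $\Sc(x)$ is a {\em lower face} of $P(x)$.
The remaining facets are the upper facet and $d+1$ vertical facets.
The remaining vertices lie on the upper facet over vertices of $\Sigma(u(x))$.

\begin{example}
Here is a small version of the construction, with only two creases.
Let $n=3$, so that $g_1(u,u)=u^3/3$ and $g_1+g_2=u\l^2/2$.
For $0<4\l<3u$, the polytope
$$z\in\Sigma(u),\qquad 2(\l-z_1)_++2(\l-z_1-z_2)_+\le h\le3(u-z_1)$$
has volume $u^3-u\l^2$.
With $u=(x_1+x_2)/2$ and $\l=(x_1-x_2)/2$ this is $x_1x_2(x_1+x_2)/2$, the volume polynomial of the flag variety of $SL_3$.
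\end{example}

\section{Khovanskii--Pukhlikov rings of creased simplices}\label{s.main}
Every form with a Lorentzian point is obtained from the construction of Section \ref{s.def}.

\begin{thm}\label{t.main}
Let $f$ be a rational form of degree $n\ge3$ on a lattice $L$.
Let $a$ be a Lorentzian point of $f$, and $U\subset L_\R$ an open cone containing $a$.
Let $G_1,\ldots,G_m$ be rational forms on $L$ of degrees between $1$ and $n-1$ that are positive at $a$.
Then there exist an $n$-dimensional lattice polytope $P$ and an isomorphism of lattices $L\simeq L_P$ under which
\begin{enumerate}
\item $\vol_P$ is a positive rational multiple of $f$;
\item the class of $P$ lies in $U$;
\item every $G_j$ is a nonnegative rational combination of the forms $\vol_F$, where $F$ runs over the faces of $P$ of dimension $\deg G_j$.
\end{enumerate}
In particular, $R_P\simeq R(L,f)$.
\end{thm}

\begin{remark}
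The polytope $P$ is far from simple.
Its facets cannot be moved independently, because hyperplanes from the three families meet in triples.
We use these incidences to encode addition in $L^*$.
This device goes back to von Staudt's geometric construction of sums.
\end{remark}

The proof has two ingredients.
The first one computes the lattice $L_P$ for a creased simplex, whatever the weights are.

\begin{prop}\label{p.rigid}
Let $x_*\in\sigma$ be generic, and let $P=P(x_0)$, where $x_0\in L$ is sufficiently close in direction to $x_*$.
For a suitable lattice $\Lambda\subset\Q^n$, the polytope $P$ is a lattice polytope, and the map $x\mapsto P(x)$ extends from a neighborhood of $x_*$ to a linear isomorphism $L_\R\simeq V_P$ that takes $L$ onto $L_P$.
\end{prop}
\begin{proof}
By Remark \ref{r.chambers}, the polytopes $P(x)$ for $x$ near $x_*$ are analogous to $P$, and their vertices $v(x)$ are rational linear functions of $x$.
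This defines a linear map $\iota:L_\R\to V_P$.
The points $0$ and $x_k(x)e_2$ are vertices of $\Sc(x)$.
So every coordinate $x_k$ is the $z_2$-component of a vertex difference, and $\iota$ is injective.

First, we show that $\iota$ is surjective.
Let $P'$ be any polytope analogous to $P(x_*)$.
After a translation, its vertical facets are given by $z_j=0$ and $z_1+\ldots+z_d=u'$ for some number $u'$.
The function $\varphi_{x_*}$ vanishes near $u(x_*)e_1$, so $P(x_*)$ has a lower facet in $\{h=0\}$.
Translate $P'$ vertically so that the corresponding facet also lies in $\{h=0\}$.
The vertex of $P'$ corresponding to $(u(x_*)e_1,0)$ is then $(u'e_1,0)$.
It lies on the upper facet, which is therefore given by $h=M(u'-z_1)$.

A vertex $w$ of $\Sc(x_*)$ gives a lower vertex of $P(x_*)$.
Denote by $w'\in\R^d$ the projection of the corresponding vertex of $P'$.
The edges of $\Sc(x_*)$ contained in $H_{i\l}$ form a connected graph, and corresponding edges of $P'$ and $P(x_*)$ are parallel.
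Hence, there is a number $p_i(\l)$ such that
$$s_i(w')=p_i(\l)\qquad\mbox{for all vertices } w\in H_{i\l}.$$
Also, if $w$ lies on a facet of $\Sigma(u(x_*))$, then $w'$ lies on the corresponding facet of $\Sigma(u')$.
We apply this to the following vertices.
\begin{itemize}
\item For $\l\in B$, the vertex $\l(x_*)e_1$ lies on $H_{1\l}$, on $H_{2\l}$, and on the facet $z_2=0$, where $s_1=s_2$.
So $p_1(\l)=p_2(\l)$.
\item For $\l\in B$, the vertex $\l(x_*)e_2$ lies on $H_{2\l}$, on $H_{3\l}$, and on the facet $z_1=0$, where $s_2=s_3$.
So $p_2(\l)=p_3(\l)$, and we may write $p(\l)$ for $p_i(\l)$.
\item The vertex $u(x_*)e_2$ lies on $H_{3u}$, and corresponds to $u'e_2$.
So $p(u)=u'$.
\item Suppose that $\l,\mu\in B$ and $\l+\mu\in B\cup\{u\}$, with $\l(x_*)\le\mu(x_*)$.
The point $\l(x_*)e_1+(\mu-\l)(x_*)e_2$ is a vertex of $\Sc(x_*)$ lying on $H_{1\l}$, $H_{2\mu}$ and $H_{3,\l+\mu}$.
Since $s_3=s_1+s_2$, we get $p(\l+\mu)=p(\l)+p(\mu)$.
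\end{itemize}
Define $x'\in L_\R$ by $x_k(x')=p(x_k)$.
Every element of $B\cup\{u\}$ other than $x_1,\ldots,x_r$ has the form $\l+x_k$ with $\l\in B$.
By induction, $p(\l)=\l(x')$ for all $\l\in B\cup\{u\}$.
In particular, $u'=u(x')$.

Every lower facet of $P'$ lies in the graph of an affine function with the same linear part as for $P(x_*)$.
Take two cells adjacent along $H_{i\l}$.
The two affine functions for $P'$ agree at the common vertices, where $s_i=\l(x')$.
So they differ by $c_{i\l}(\l(x')-s_i)$.
Starting from the facet in $\{h=0\}$ and crossing one wall at a time, we find all lower facets of $P'$.
Thus all facets of $P'$ are given by the equations of the facets of $P(x_*)$, with $x_*$ replaced by $x'$.
The incidence of $v(x)$ with a facet hyperplane is a rational linear condition on $x$.
If it holds at $x_*$, it holds identically.
So the vertices of $P'$ are the points $v(x')$, and $P'=\iota(x')$.

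Second, we choose $\Lambda$.
The complex $\Sc(x_*)$ is the preimage of a subdivision of the triangle $\{z_1,z_2\ge0,\ s_2\le u(x_*)\}$ in the $(z_1,z_2)$-plane.
The fiber over a point of the triangle is a standard simplex dilated by the affine function $u(x_*)-s_2$.
Therefore, vertices of $\Sc(x_*)$ project to vertices of the plane subdivision.
At such a vertex, either $z_2=0$, or two of the functions $s_1$, $s_2$, $s_3$ take values of the form $\l(x_*)$ with $\l\in L^*$.
We have
$$z_2=s_2-s_1=s_3-2s_1=2s_2-s_3.$$
As $x_*$ is generic, the $z_2$-coordinate of every vertex $v(x)$ is an element of $L^*$.
Choose $N$ so that all other coordinates of all vertices lie in $\frac1NL^*$, and put
$$\Lambda=\{(z,h)\in\tfrac1N\Z^n\ |\ z_2\in\Z\}.$$
If $x\in L$, then all $v(x)$ lie in $\Lambda$.
So $P$ is a lattice polytope, and $\iota(L)\subset L_P$.
Conversely, if $\iota(x)\in L_P$, then the $z_2$-components of all vertex differences are integers.
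They include $x_1(x),\ldots,x_r(x)$, hence $x\in L$.
\end{proof}

The second ingredient finds the weights.

\begin{lemma}\label{l.weights}
Let $a\in L$ be a Lorentzian point of $f$ with $f(a)=1$, and put $u=\frac1n\,df_a$, so that $u(a)=1$.
There exist a finite set $I_0\subset\{1,2\}\times L^*_\Q$ and positive real numbers $M$ and $c_{i\l}$, $(i,\l)\in I_0$, such that
\begin{enumerate}
\item[(a)] $f=Mg_1(u,u)-\sum_{I_0}c_{i\l}\,g_i(u,\l)$;
\item[(b)] $\sum_{I_0}c_{i\l}\l(a)<M$;
\item[(c)] the forms $g_1(u,u)$ and $g_i(u,\l)$, $(i,\l)\in I_0$, span $\Sym^n(L_\R^*)$;
\item[(d)] $0<\l(a)<1$ for all $(i,\l)\in I_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\subset L_\R^*$ be the space of linear functions vanishing at $a$.
Put $J_k=u^{n-k}\Sym^k(A)$ and $J=J_2\oplus\ldots\oplus J_n$.
The Taylor expansion of $f$ at $a$ reads
$$f=u^n-w,\qquad w\in J.$$
The $J_2$-component of $w$ is $u^{n-2}q$, where $-2q$ is the Hessian of $f$ at $a$ restricted to $\ker u$.
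The subspace $\ker u$ is the orthogonal complement of $a$ with respect to the Hessian.
Since $a$ is Lorentzian, $q$ is positive definite.

Let $\Cc\subset J$ be the convex cone generated by the forms $g_1(u,\a)$ and $g_2(u,\a)$ with rational $\a\in A$.
Its closure $\overline\Cc$ contains these forms for all real $\a\in A$.
We claim that $J_k\subset\overline\Cc$ for $3\le k\le n$, and use descending induction on $k$.
Subtract from $t^{-k}g_i(u,t\a)$ its components in $J_{k+1},\ldots,J_n$.
By the induction hypothesis, the result lies in $\overline\Cc$ for $t>0$.
Letting $t\to\infty$ we get
$$\gamma_{ik}u^{n-k}\a^k\in\overline\Cc,\qquad i=1,2.$$
By Lemma \ref{l.g} both signs occur, and the powers $\a^k$ span $\Sym^k(A)$.
This proves the claim.
The same argument for $k=2$ gives $u^{n-2}\a^2\in\overline\Cc$.
So $\overline\Cc$ contains every element of $J$ with positive semidefinite quadratic part.
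A convex set and its closure have the same interior, hence $w$ is an interior point of $\Cc$ in $J$.

Choose a rational basis $\b_1,\ldots,\b_{r-1}$ of $A$, and put
$$\Theta=\sum_{j=1}^{r-1}\left(g_1(u,\tfrac u2+\b_j)+g_1(u,\tfrac u2-\b_j)\right).$$
The terms linear in $\b_j$ cancel, so $\Theta=\theta u^n+\Theta'$ with $\theta\ge0$ and $\Theta'\in J$.
For small $\delta>0$, the form $w-\delta\Theta'$ is still interior to $\Cc$.
It is therefore a combination with positive coefficients of finitely many generators $g_i(u,\a)$ that span $J$.
The identity
$$f=(1+\delta\theta)u^n-(w-\delta\Theta')-\delta\Theta$$
now has the shape (a), with $M=(1+\delta\theta)\,n!/(n-1)>1$.
The left hand side of (b) equals $\delta(r-1)$, so (b) holds for small $\delta$.
Modulo $J$, the difference $g_1(u,\frac u2+\b_j)-g_1(u,\frac u2-\b_j)$ equals $u^{n-1}\b_j$ times the positive number $2\frac{\d g_1}{\d\l}(1,\frac12)$.
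This gives (c).

Finally, replace each $\a$ by $\a+\varepsilon u$ for a small rational $\varepsilon>0$.
Then (d) holds, and (c) persists.
By (c), the coefficients can be chosen continuously in $\varepsilon$ so as to keep (a).
For small $\varepsilon$ they remain positive and satisfy (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $L$ has rank one, take the standard simplex.
Let $r\ge2$.
All hypotheses on $a$ are open and invariant under positive scaling.
So we may assume that $a\in L$ is primitive, and rescale $f$ so that $f(a)=1$.
Take $u$, $I_0$ and the weights from Lemma \ref{l.weights}.

First, we choose a basis.
Complete $a$ to a basis $a,b_2,\ldots,b_r$ of $L$.
Put $a_1=a$ and $a_k=Na+b_k$, where $N$ is large.
All $a_k$ are then close in direction to $a$.
So $\sigma\subset U$, all $G_j$ are positive on $\sigma$, and for all $k$ we have
\begin{equation}\label{e.basis}
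0<\l(a_k)<u(a_k)\ \mbox{ for }(i,\l)\in I_0,\qquad \sum_{I_0}c_{i\l}\l(a_k)<Mu(a_k).
\end{equation}
Fix a generic point $x_*\in\sigma$.

Second, we decompose the forms $G_j$.
Let $\Pi\subset L^*_\R$ be the box given by $0\le\nu(a_k)\le u(a_k)$ for all $k$.
For $1\le l\le d$, let $\Dc_l$ be the convex cone generated by the differences $\nu^l-\nu'^l$, where $\nu,\nu'\in\Pi$ are rational and $\nu(x_*)>\nu'(x_*)$.
The closure of $\Dc_l$ contains $\pm(\nu^l-\nu'^l)$ for all interior points $\nu,\nu'$ of $\Pi$ with $\nu(x_*)=\nu'(x_*)=u(x_*)/2$.
The positive multiples of such points fill an open cone, so their $l$-th powers span $\Sym^l(L_\R^*)$.
Hence, their differences span the hyperplane of forms vanishing at $x_*$.
Since $u^l\in\Dc_l$, the closure of $\Dc_l$ is the half-space $\{G\ |\ G(x_*)\ge0\}$.
So $\Dc_l$ contains the open half-space.
Write each $G_j$ as a nonnegative rational combination of generators of $\Dc_l$, where $l=\deg G_j$.
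Only finitely many functions $\nu$, $\nu'$ occur.

Third, we fix the weights.
Multiply $u$, the functions $\l$ from $I_0$, and the functions $\nu$, $\nu'$ by one positive integer so that they all lie in $L^*$.
Divide all weights by its $n$-th power.
This preserves \eqref{e.basis} and properties (a), (c) of Lemma \ref{l.weights}.
Define $B$ and $I$ as in Section \ref{s.def}.
Then $I_0\subset I$.
Give small positive weights to all pairs in $I\setminus I_0$.
By (c), a small change of the old weights makes the form \eqref{e.volume} equal to $f$ again.
This equality is a rational linear system for the weights, while positivity and \eqref{e.height} are open conditions.
So the weights can be taken rational.
Proposition \ref{p.rigid} now gives a polytope $P$ and an isomorphism $L\simeq L_P$ with properties (1) and (2).

Finally, let $\nu^l-\nu'^l$ be one of the differences used above.
Both $u-\nu$ and $u-\nu'$ lie in $B\cup\{0,u\}$.
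For $x$ near $x_*$, consider the slab
$$\{z\in\Sigma(u(x))\ |\ z_{l+1}=\ldots=z_d=0,\ (u-\nu)(x)\le z_1\le(u-\nu')(x)\}.$$
It is a union of $l$-dimensional faces of $\Sc(x)$, and its volume is $(\nu(x)^l-\nu'(x)^l)/l!$.
The volume of each of these faces is a fixed positive rational multiple of $\vol_F(x)$, where $F$ is the lower face over it.
This proves (3).
\end{proof}

\begin{cor}\label{c.rings}
Let $R=R^0\oplus\ldots\oplus R^n$ be a commutative graded ring with $R^n\ne0$ and $n\ge3$.
Then $R$ is the Khovanskii--Pukhlikov ring of a lattice polytope if and only if the following conditions hold:
\begin{enumerate}
\item $R$ is a free abelian group of finite rank, $R^0=\Z$, and $R$ is generated by $R^1$;
\item $R^n\simeq\Z$, and the pairings $R^k\times R^{n-k}\to R^n$ are nondegenerate over $\Q$;
\item for some isomorphism $\deg:R^n\to\Z$, the form $f(x)=\deg(x^n)$ on $R^1$ has a Lorentzian point.
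\end{enumerate}
\end{cor}
\begin{proof}
Every ring $R(L,f)$ with $f\ne0$ satisfies (1) and (2), and $R_P$ satisfies (3) by Section \ref{s.reminder}.
Conversely, (1) and (2) imply that the kernel of $\Sym(R^1)\to R$ is $\Ann(f)$.
Over $\Q$ this is \cite[Theorem 1.1]{Ka}, and it follows over $\Z$ because $R$ has no torsion.
It remains to apply Theorem \ref{t.main}.
\end{proof}

\begin{example}
In contrast with the case of simple polytopes, the ranks of the graded pieces of $R_P$ need not be unimodal.
We use Stanley's idealization construction \cite{St}.
Let $g=\sum_\a w_\a t^\a$, where $t^\a$ runs over the $126$ monomials of degree five in $t_1,\ldots,t_5$.
Let $q$ be the sum of squares of the $131$ variables $y=(t,w)$, and put
$$f=u^6-u^4q(y)+g(y).$$
The point $u=1$, $y=0$ is Lorentzian, so $R(\Z^{132},f)\simeq R_P$ for a six-dimensional polytope $P$.
The rank of $R_P^k$ is the dimension of the span of the $k$-th derivatives of $f$.
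The second derivatives of $g$ span a space of dimension $70+15$, and the third derivatives a space of dimension at most $35+35$.
The second derivatives of $f$ also include the multiples of all $u^3y_j$.
The third derivatives of $f$ are spanned by those of $g$ together with $u^3$, $uq$ and the $u^2y_j$.
So $R_P^2$ and $R_P^4$ have rank at least $216$, while $R_P^3$ has rank at most $203$.
In particular, the hard Lefschetz theorem fails for $R_P$.
\end{example}

\section{Applications to Chow rings and Newton--Okounkov bodies}

\subsection{Polytopal models for arbitrary varieties}\label{ss.Chow}
Let $X$ be an irreducible projective variety of dimension $n\ge3$ over an algebraically closed field.
Let $Z_1,\ldots,Z_m$ be proper irreducible subvarieties of positive dimension.
Apply Theorem \ref{t.main} to $f_X$, to the ample cone, and to the forms $G_j(D)=D^{\dim Z_j}\cdot Z_j$.
Polarizing the identity for the volume, we get the following.

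\begin{cor}\label{c.variety}
There exist an $n$-dimensional lattice polytope $P$, an isomorphism $D\mapsto P_D$ from $N^1(X)$ onto $L_P$, and a constant $c>0$ such that
$$D_1\cdot\ldots\cdot D_n=c\,V(P_{D_1},\ldots,P_{D_n})$$
for all $D_1,\ldots,D_n\in N^1(X)$.
Here $V$ is the mixed volume of virtual polytopes.
The polytope $P$ corresponds to an ample class, and for all $D$ we have
$$D^{\dim Z_j}\cdot Z_j=\sum_{\dim F=\dim Z_j}m_{jF}\,\vol_F(P_D)$$
with rational constants $m_{jF}\ge0$.
\end{cor}

The last formula is an analog, for arbitrary subvarieties, of the presentation of Schubert cycles by faces in \cite{KST}.
Unlike that presentation, it is not canonical.

Corollary \ref{c.rings} applies to the ring $H^*(X,\Z)$ of a smooth complex projective variety of dimension at least three, whenever this ring is torsion-free and generated by divisor classes.
In these dimensions, this covers all Bott--Samelson varieties, all towers of projective bundles over a point or over a smooth projective toric variety, and the moduli spaces $\overline M_{0,k}$ \cite{Ke}.
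By \cite{AHK}, it also applies to the integral Chow ring of every loopless matroid of rank at least four, realizable or not.
Cycles that are not generated by divisors can be included too.

\begin{cor}
Let $X$ be a smooth projective variety of dimension $n\ge3$.
Its numerical Chow ring $N^*(X)_\Q$ is a graded subring of $R_P\otimes\Q$ for some $n$-dimensional lattice polytope $P$.
\end{cor}
\begin{proof}
The Chern character identifies $K^0(X)_\Q$ with $CH^*(X)_\Q$.
So $N^*(X)_\Q$ is generated by the Chern classes of finitely many vector bundles.
Let $Y$ be the closure of a rational section of the fiber product of their complete flag bundles.
The morphism $\pi:Y\to X$ is birational, and on $Y$ these bundles are filtered by line bundles.
Hence, every $\a\in N^*(X)_\Q$ has a representative whose pull-back is a polynomial in divisor classes on $Y$.

Send $\a$ to the class of this polynomial in $R(N^1(Y),f_Y)\otimes\Q$.
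This class is determined by the numbers $\a\cdot\pi_*(D_1\cdots D_k\cap[Y])$, so it depends only on $\a$.
The resulting map is a ring homomorphism.
It preserves degrees of zero-cycles, so it is injective by the definition of numerical equivalence.
Now apply Theorem \ref{t.main} to $f_Y$.
\end{proof}

\subsection{Additive Newton--Okounkov polytopes}\label{ss.NO}
In this subsection, we work over $\C$.
Let $X$ be a projective variety of dimension $n$.
A valuation of $\C(X)$ over $\C$ with value group $\Z^n$, ordered lexicographically, assigns to every big class $D$ a convex body $\Delta(D)\subset\R^n$.
If $D$ is also nef, the volume of $\Delta(D)$ is $D^n/n!$ \cite{KK12,LM}.

For a vector bundle $\Ec$, let $\P(\Ec)$ be the bundle of its rank one quotients.

\begin{thm}\label{t.NO}
Let $S$ be a smooth projective surface, and let $X$ be either $S$ or $\P(\Ec)$, where $\Ec$ is any vector bundle on $S$ of rank $e\ge2$.
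There exist a valuation of $\C(X)$ and a nonempty open convex cone of ample classes in $N^1(X)_\R$ on which the bodies $\Delta(D)$ are analogous polytopes with a rational normal fan, and
$$\Delta(D+D')=\Delta(D)+\Delta(D').$$
For $e=2$, each of these polytopes is the convex hull of two parallel polygons.
\end{thm}

Thus $N^*(X)_\Q$ is the Khovanskii--Pukhlikov ring of a linear family of Newton--Okounkov polytopes of $X$.

\begin{remark}
The open cone cannot in general be the whole ample cone.
On the blow up of $\P^2$ at four general points, the four classes $H-E_i$ of pencils of lines have the volume polynomial $\sum_{i<j}x_ix_j$.
This is not a limit of volume polynomials of plane convex bodies \cite{Sh}, see \cite[Section 2.2]{Hu}.
It is also essential to allow flags on blow ups.
For flags on $X$ itself, additivity forces flat pieces in the boundary of the pseudoeffective cone \cite{W}.
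\end{remark}

Call a finite set of irreducible curves on a smooth surface {\em negative} if its intersection matrix is negative definite.
Large negative sets, built from curves with high contact at one point, were used in \cite{MNR,NP} to count vertices of Newton--Okounkov polygons.
The next lemma is a version of that construction.

\begin{lemma}\label{l.curves}
Let $C\subset S$ be a smooth ample curve, and $Z\subset C$ a finite set.
There exist a smooth projective surface $Y$ with a birational morphism $Y\to{\rm Bl}_ZS$, a smooth rational curve $E\subset Y$, and a negative set $\Nc$ with the following property.
The curves of $\Nc\cup\{E\}$ form a basis of $N^1(Y)_\R$, and include the strict transform of $C$ and all exceptional curves of $Y\to S$.
\end{lemma}
\begin{proof}
Blow up $Z$, and then $N>C^2$ successive infinitely near points of $C$ over a point of $C\setminus Z$.
Let $T_1,\ldots,T_N$ be the total transforms of the last $N$ exceptional curves, so that $T_i\cdot T_j=-\delta_{ij}$.
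Let $E=T_N$, and let $\Nc$ consist of all other exceptional curves and the strict transform of $C$.
The span of $\Nc$ is the orthogonal sum of the span of its exceptional curves and the line spanned by $C-\sum T_i$.
The latter class has square $C^2-N<0$, so $\Nc$ is negative.

Consider any triple $(Y,E,\Nc)$ with all required properties except possibly the basis property.
The span of $\Nc\cup\{E\}$ contains the pull-back of $C$, which has positive square.
So this set is not negative, and $E$ is not in the span of $\Nc$.
Let $W\subset N^1(Y)_\R$ be the orthogonal complement of $\Nc$.
If $\dim W=1$, we are done.
Otherwise, we show how to decrease $\dim W$.

If some curve can be added to $\Nc$ keeping it negative, add it.
Suppose there is no such curve, and write $\G_W$ for the orthogonal projection of a class $\G$ to $W$.
Then $\G_W^2\ge0$ for every irreducible curve $\G\notin\Nc$.
For an ample class $H$, the projection $H_W$ is the sum of $H$ and a nonnegative combination of curves in $\Nc$.
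So $H_W^2>0$ and $H_W\cdot\G_W>0$.
The form on $W$ has signature $(1,\dim W-1)$, and we see that all $\G_W$ lie in the closed half of the positive cone of $W$ that contains $H_W$.
Therefore, every class in this half is nef.
Its isotropic vectors span $W$, so one of them, say $w$, satisfies $w\cdot E>0$.

Fix a rational $\kappa>0$ with $\kappa E_W^2<(w\cdot E)^2$.
Adjoin to $N^1(Y)_\R$ an orthogonal vector $\eta$ with $\eta^2=-1/\kappa$.
For a class $A$, consider the curves of $\Nc$ together with the two vectors
\begin{equation}\label{e.vectors}
E-(A\cdot E)\eta,\qquad A-\kappa\eta.
\end{equation}
For $A=w$, their Gram matrix is negative definite.
Indeed, the last vector has square $-\kappa$ and is orthogonal to all the others.
The projection of the previous one to the orthogonal complement of $\Nc$ has square $E_W^2-(w\cdot E)^2/\kappa<0$.
Since $w$ is nef, we may fix an ample $\Q$-divisor $A$ so close to $w$ that the Gram matrix is still negative definite.

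Choose a point $q\in E$ outside the curves of $\Nc$.
Take a large and divisible $m$ such that $mA-E$ is very ample, $H^1(Y,\Oc(mA-E))=0$, and $N=\kappa m^2$ is an integer greater than $b=mA\cdot E$.
Since $E\simeq\P^1$, there is a member of $|mA|$ that cuts out the divisor $bq$ on $E$.
Together with $E+|mA-E|$, it spans a linear system whose only base point is $q$.
Some members are smooth at $q$.
By Bertini's theorem, a general member $\G$ is smooth.
It is irreducible because it is ample, and it still cuts out $bq$ on $E$.

Blow up $N$ successive infinitely near points of $\G$ over $q$, with total transforms $T_1,\ldots,T_N$.
The strict transforms of $E$ and $\G$ have classes $E-T_1-\ldots-T_b$ and $mA-T_1-\ldots-T_N$.
Let $\Nc'$ consist of these two curves, the curves of $\Nc$, and the exceptional curves $T_i-T_{i+1}$ for $i<N$.
Project orthogonally to these exceptional curves, and put $\eta=\frac mN\sum T_i$.
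Then $\eta^2=-1/\kappa$, and the two strict transforms become the first vector in \eqref{e.vectors} and $m$ times the second.
Hence, $\Nc'$ is negative.
Take $T_N$ as the new curve $E$.
The Picard number has grown by $N$, and the negative set by $N+1$.
So $\dim W$ has dropped by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.NO}]
Let $X=\P(\Ec)$.
After twisting, $\Ec$ is globally generated, so the class $\xi$ of $\Oc_X(1)$ is nef.
Choose $e-1$ general sections of $\Ec$.
By Kleiman's transversality theorem, the first $e-2$ of them are independent everywhere, and the last one gives a section of the rank two quotient bundle with a finite reduced zero scheme $Z$.
These sections cut out a flag of smooth subvarieties
$$X=X_0\supset X_1\supset\ldots\supset X_{e-1}\simeq{\rm Bl}_ZS.$$
The restriction of $\xi$ to $X_{e-1}$ is $\zeta=c_1(\Ec)-E_Z$, where $E_Z$ is the exceptional divisor.
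Choose a smooth ample curve $C$ through $Z$, and apply Lemma \ref{l.curves}.
Choose a point $p\in E$ outside the curves of $\Nc$.
The flag above, followed by the flag $Y\supset E\supset\{p\}$, defines our valuation.
We omit pull-backs from the notation.

First, we describe the bodies $\Delta_Y$ for the flag on $Y$.
Let $\Kc$ be the simplicial cone generated by $\Nc\cup\{E\}$.
We regard its elements as effective divisors.
Let $D\in\Kc$ be nef and big, and let $\mu$ be the coefficient of $E$ in $D$.
The class $H_W$ from the proof of Lemma \ref{l.curves} is nef, orthogonal to $\Nc$, and positive on $E$.
So $\mu>0$, and $D-tE$ is pseudoeffective exactly for $t\le\mu$.

For $0\le t\le\mu$, the positive part $Q_t$ of the Zariski decomposition of $D-tE$ is its largest nef subdivisor \cite{Ba}.
The nef divisor $(1-t/\mu)D$ is a subdivisor of $D-tE$ with the same coefficient of $E$.
So the negative part is supported on $\Nc$, and misses $p$.
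By \cite[Theorem 6.4]{LM},
$$\Delta_Y(D)=\{(t,y)\ |\ 0\le t\le\mu,\ 0\le y\le Q_t\cdot E\}.$$
Equivalently, $(t,y)\in\Delta_Y(D)$ if and only if $t\ge0$ and there is a nef $Q\in\Kc$ such that $0\le y\le Q\cdot E$ and $D-tE-Q$ is a nonnegative combination of curves in $\Nc$.
A divisor in $\Kc$ is nef as soon as it is nonnegative on $\Nc\cup\{E\}$.
Eliminating $Q$, we see that $\Delta_Y(D)$ is given by finitely many rational linear inequalities in $(D,t,y)$.
So Remark \ref{r.chambers} applies.

Second, we choose the cone.
The images in $S$ of the non-exceptional curves of $\Nc\cup\{E\}$ form a basis of $N^1(S)_\R$, and one of them is the ample curve $C$.
So there is a generic ample class $D_*\in N^1(S)_\R$ with positive coordinates in this basis.
Let $D\in N^1(S)_\R$ be close to $D_*$, and let $k\ge0$ be small.
Then $D+k\zeta$ is nef and big.
It lies in $\Kc$, because the coordinates of $D+k\,c_1(\Ec)-kC$ are positive and $C-E_Z\in\Kc$.
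The only rational hyperplane in the $(D,k)$-space through $(D_*,0)$ is $\{k=0\}$.
By Remark \ref{r.chambers}, the polygon $\Delta_Y(D+k\zeta)$ is additive in $(D,k)$ on a conical neighborhood $\tau$ of $(D_*,0)$ in the half-space $k\ge0$.
We take $\tau$ convex and closed under decreasing $k$ within this half-space.
With $Z=\varnothing$ and $k=0$, the argument so far proves the theorem for $X=S$.

Finally, let $(D,k)\in\tau$ with $k>0$, so that $D+k\xi$ is ample on $X$.
For $l\in\R^{e-1}$, write $|l|=l_1+\ldots+l_{e-1}$.
We claim that
\begin{equation}\label{e.Cayley}
\Delta(D+k\xi)=\{(l,v)\ |\ l\in\R_{\ge0}^{e-1},\ |l|\le k,\ v\in\Delta_Y(D+(k-|l|)\zeta)\}.
\end{equation}
By homogeneity and continuity, we may assume that the class is integral.
A section with successive vanishing orders $l_1,\ldots,l_{e-1}$ along the flag $X_\bullet$ has $|l|\le k$, as is seen on a general fiber of $X\to S$.
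It induces a nonzero section of $D+(k-|l|)\zeta$ on $X_{e-1}$.
The same holds for multiples of the class, so the left hand side of \eqref{e.Cayley} is contained in the right hand side.

Put $n=e+1$ and $F_j(k)=(D+k\xi)^{n-j}\cdot X_j/(n-j)!$.
For $j<e-1$ we have $F_j'=F_{j+1}$ and $F_j(0)=0$.
Also, $F_{e-1}(k)$ is the area of $\Delta_Y(D+k\zeta)$.
Integrating $e-1$ times, we find that the right hand side of \eqref{e.Cayley} has volume $F_0(k)$.
This is the volume of the left hand side, so the two convex bodies coincide.

Since $\Delta_Y$ is additive on $\tau$, the right hand side of \eqref{e.Cayley} is additive in $(D,k)$.
Indeed, one inclusion is immediate, and for the other we split a vector $l$ with $|l|\le k+k'$ in the ratio $k:k'$.
In the interior of $\tau$, the polytopes \eqref{e.Cayley} are therefore analogous.
For $e=2$, the polytope \eqref{e.Cayley} is the convex hull of $\{k\}\times\Delta_Y(D)$ and $\{0\}\times\Delta_Y(D+k\zeta)$.
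\end{proof}

We do not know whether Theorem \ref{t.NO} holds for all projective varieties.
Corollary \ref{c.variety} shows that intersection numbers of divisors give no obstruction.

\end{document}
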